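\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}\newcommand{\tr}{\mathrm{tr}\,}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{theorem}{Theorem}

\begin{document}
\title{Joint density and algebraic independence of Fourier coefficients of Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the joint values of the Fourier coefficients of finitely many Siegel cusp forms of degree $2$ and level $1$. If $r$ such forms are real, linearly independent and orthogonal to the Saito--Kurokawa lifts, we prove that the vectors of their normalised coefficients are dense in $\R^r$. Consequently all $2^r$ sign patterns occur, the coefficients are algebraically independent, and their absolute values determine a form up to the obvious ambiguities. The proof combines local Hecke relations with weak approximation to find one Fourier--Jacobi coefficient that separates all the forms.
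\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a cusp form of weight $k$ for $\Sp_4(\Z)$, with Fourier coefficients $a(F,T)$. The conjecture of Resnikoff and Salda\~na suggests the normalisation
$$\tilde a(F,T):=a(F,T)(\det T)^{3/4-k/2}.$$
Even for a Hecke eigenform, these numbers are not given by a formula in the eigenvalues. For a single form, Saha \cite{Sa} proved non-vanishing at fundamental matrices, Choie, Gun and Kohnen \cite{CGK} bounded the first sign change, and J\"a\"asaari, Lester and Saha \cite{JLS} found many sign changes and large values. See also \cite{DS}.

Here we ask how the coefficients of several forms behave at the same matrix. Are they simultaneously non-zero? Can their signs be prescribed? Can they satisfy a polynomial identity? For two elliptic cusp forms, simultaneous signs were studied in \cite{KS} and \cite{GKR}. We know of no published answer for an arbitrary number of Siegel cusp forms.

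Call a Hecke eigenform $F$ \emph{admissible} if it is not a Saito--Kurokawa lift, or if $a(F,1_2)\ne0$. Let $S_k^*$ be the span of the admissible eigenforms of weight $k$. It contains the orthogonal complement of the Maass space, so for odd $k$ it contains every cusp form.

\begin{theorem}
Let $F_1,\dots,F_r$ be linearly independent forms with real Fourier coefficients, where $F_i\in S_{k_i}^*$. As $T$ runs over the primitive matrices of square determinant, the vectors
$$\big(\tilde a(F_1,T),\dots,\tilde a(F_r,T)\big)$$
form a dense subset of $\R^r$.
\end{theorem}

This answers the three questions for the spaces $S_k^*$ (Corollary \ref{cor}). We deduce it from Theorem \ref{main}, which concerns eigenforms with distinct standard $L$-functions. The deduction uses multiplicity one, and it is our only use of Arthur's classification.

The result has three limitations. It does not cover Saito--Kurokawa lifts with $a(F,1_2)=0$, should any exist. It says nothing about fundamental discriminants. It also gives no rate of approximation.

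The proof runs as follows. Along a suitable family of sublattices of $\Z^2$, the vector of coefficients is a fixed linear combination of multiplicative functions attached to elliptic newforms (section \ref{relation}). These functions are jointly dense, by Serre's idea of Frobenius tori (section \ref{angles}). The difficulty is to choose the family so that the linear combination has full rank. We separate the eigenforms by a relation of Andrianov at primes inert in $\Q(i)$, and merge the resulting sublattices into one family by the Chinese remainder theorem (section \ref{density}).

To begin this process, each form needs one non-zero coefficient of square determinant. Section \ref{square} provides it by a theta lift to $\Or(4,2)$. The closest argument we know is that of Jiang and Zhang \cite{JZ}, who use Fourier coefficients on $\mathrm U(2,2)$ to find non-vanishing twisted $L$-values.

We use the following notation.
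\begin{itemize}
\item $\A$ is the adele ring of $\Q$, and $[H]:=H(\Q)\backslash H(\A)$. We let $\psi$ be the standard character of $\Q\backslash\A$, with $\psi_\infty(x)=e^{2\pi ix}$.
\item $\chi$ is the non-trivial Dirichlet character modulo $4$. A prime $p$ is \emph{inert} if $\chi(p)=-1$.
\item $(n,b,m)$ denotes the matrix $T=\left(\begin{smallmatrix}n&b/2\\b/2&m\end{smallmatrix}\right)$, and $T[v]:={}^tvTv$. We call $T$ \emph{primitive} if $\gcd(n,b,m)=1$.
\item For a sublattice $L\subset\Z^2$ of finite index, $\tilde a(F,L):=\tilde a(F,T)$, where $T$ is the Gram matrix of a positively oriented basis of $L$.
\end{itemize}

\section{Preliminaries}
Let $F$ be a cuspidal Hecke eigenform of weight $k$. Write $\lambda(p)$ for its eigenvalue under $T(p)$, and $t_F(p)$ for the coefficient of $p^{-s}$ in its standard $L$-function. Andrianov \cite{An} proved that
\begin{equation}\label{Tp}
\lambda(p)a(F,T)=a(F,pT)+p^{k-2}\sum_{T'}a(F,T'/p)+p^{2k-3}a(F,T/p).
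\end{equation}
Here $T'$ runs over the restrictions of $T$ to the $p+1$ sublattices of index $p$. If $p$ is odd and $-4\det T$ is a non-residue modulo $p$, he also proved that
\begin{equation}\label{And}
\sum_{j\ge0}a(F,p^jT)X^j=a(F,T)\frac{1-p^{2k-4}X^2}{Q_p(X)},
\end{equation}
where $Q_p(X)=1-\lambda(p)X+p^{2k-3}(t_F(p)+1)X^2-\cdots$ is the spinor polynomial.

Suppose that $F$ is not a Saito--Kurokawa lift. Then its local representations are tempered \cite{We}, so $|t_F(p)|\le5$. Its standard $L$-function is that of a self-dual cuspidal representation $\Pi_F$ of $\GL_5(\A)$, unramified at all primes \cite{PSS}. If instead $F$ is the lift of an elliptic eigenform $g$ with unitarily normalised eigenvalues $\lambda_g$, then
\begin{equation}\label{SK}
t_F(p)=1+(p^{1/2}+p^{-1/2})\lambda_g(p).
\end{equation}

\begin{lemma}\label{sqfree}
Let $T$ be primitive and positive definite, and let $\gcd(T[v_0],U)=1$. There is $v\equiv v_0\pmod U$ with $T[v]$ square-free. Such a $v$ is primitive.
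\end{lemma}
\begin{proof}
There is no local obstruction, since $T$ takes a unit value modulo every prime. For $p\nmid 8\det T$, the vectors with $p^2\mid T[v]$ lie in at most three lattices, all of whose non-zero vectors have $T[v]\ge p^2$. So there are $O(B^2/p^2)$ such vectors with $0<|v|\le B$. Sieve exactly by the primes up to $z$, bound the other primes by $O(B^2/z)$, and take first $z$ and then $B$ large.
\end{proof}

\section{Hecke angles of newforms}\label{angles}
Let $\mathcal G$ be a finite set of distinct normalised cuspidal newforms of even weights and trivial character, whose levels divide a square-free integer $m$. For $p\nmid m$ write $\lambda_g(p)=2\cos\theta_{g,p}$, using Deligne's bound.

\begin{lemma}\label{indep}
For $p$ in a set of density one, the numbers $\pi$ and $\theta_{g,p}$, $g\in\mathcal G$, are linearly independent over $\Q$.
\end{lemma}
\begin{proof}
Put $\gamma_g=e^{2i\theta_{g,p}}$. These numbers lie in a Galois number field whose degree is bounded independently of $p$. All their conjugates have modulus $1$. They are units away from $p$, and their valuations above $p$ are bounded. By Kronecker's theorem on roots of unity, $\prod\gamma_g^{n_g}$ is a root of unity exactly when $(n_g)$ lies in the kernel of the matrix of these valuations.

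Only finitely many such matrices, and finitely many orders of roots of unity, can occur. So a linear dependence forces $\prod\gamma_g^{n_g}=1$ for some $(n_g)$ in a fixed finite set of non-zero vectors. Multiplying over this set and over all sign changes of the $n_g$, we obtain a fixed non-zero polynomial $P$ with $P((\lambda_g(p)^2)_g)=0$ for every exceptional $p$.

A twist of $g$ by a non-trivial quadratic character does not have square-free level. Hence no $g$ has complex multiplication, and no two members of $\mathcal G$ are twists of each other. By \cite{Ri}, each projective $\ell$-adic representation has Zariski dense image in $\mathrm{PGL}_2$. By Goursat's lemma, their product has Zariski dense image in the connected group $\mathrm{PGL}_2^{\mathcal G}$. Since $\lambda_g(p)^2$ is the value of $\mathrm{tr}^2/\det$ at Frobenius, $P=0$ defines a proper conjugation-invariant subvariety. This meets the image in a closed set of Haar measure zero, so the exceptional primes have density zero \cite{Se}.
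\end{proof}

For $u$ prime to $m$, define the multiplicative function
$$\Lambda_g(u):=\sum_{d\mid u}\mu(d)\chi(d)d^{-1/2}\lambda_g(u/d).$$

\begin{lemma}\label{dense}
The vectors $(\Lambda_g(u))_{g\in\mathcal G}$, with $\gcd(u,m)=1$, are dense in $\R^{\mathcal G}$.
\end{lemma}
\begin{proof}
Let $p$ be as in Lemma \ref{indep}, and put $\epsilon=\chi(p)p^{-1/2}$. With $\theta=\theta_{g,p}$, we have
$$\Lambda_g(p^j)=\frac{\mathrm{Im}\big(e^{ij\theta}(e^{i\theta}-\epsilon)\big)}{\sin\theta}.$$
By Kronecker's approximation theorem, the closure of the set of vectors with $u=p^j$ is the box $\prod_g[-A_{g,p},A_{g,p}]$, where
$$A_{g,p}^2=1+\frac{(\cos\theta-\epsilon)^2}{\sin^2\theta}.$$
Rankin--Selberg theory and Deligne's bound give $|\lambda_g(p)|\ge1/2$ on a set of positive lower Dirichlet density. Thus $\prod_pA_{g,p}=\infty$ for each $g$. By multiplicativity, the closure contains the coordinatewise product of any finite number of these boxes. These products exhaust $\R^{\mathcal G}$.
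\end{proof}

\begin{lemma}\label{distinct}
If the eigenforms $F,F'$ have different standard $L$-functions, then $t_F(p)\ne t_{F'}(p)$ for infinitely many inert $p$.
\end{lemma}
\begin{proof}
If both are lifts, use \eqref{SK} and Lemma \ref{indep}.

If only $F$ is a lift, then $t_{F'}$ is bounded. The Rankin--Selberg $L$-functions of $g\times g$ and $g\times(g\otimes\chi)$ show that $|\lambda_g(p)|\ge1/2$ for infinitely many inert $p$. So $t_F$ is unbounded on the inert primes.

If neither is a lift, then the twists of $\Pi_F$ and $\Pi_{F'}$ by $\chi$ are ramified at $2$, and so differ from both $\Pi_F$ and $\Pi_{F'}$. Rankin--Selberg theory and temperedness give
$$\sum_p\frac{1-\chi(p)}2\,\frac{(t_F(p)-t_{F'}(p))^2}{p^s}=\log\frac1{s-1}+O(1)\qquad(s\to1^+).\qedhere$$
\end{proof}

\section{Coefficients of square determinant}\label{square}
\begin{prop}\label{exists}
If the cuspidal eigenform $F$ is not a Saito--Kurokawa lift, then $a(F,T)\neq0$ for some $T$ whose determinant is a rational square.
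\end{prop}

Throughout this section we suppose the contrary. Let $\pi$ be the irreducible representation of $\Sp_4(\A)$ generated by $F$. Let $U$ be the Siegel unipotent radical, with characters $\psi_T(B)=\psi(\tr TB)$. Every adelic Fourier coefficient $\varphi_T(g)$, for $\varphi\in\pi$, is a linear combination of numbers $a(F,T')$ with $T'$ rationally equivalent to $T$. Hence
\begin{equation}\label{hyp}
\varphi_T=0\quad\text{if $T$ is not positive definite, or if $\det T$ is a square.}
\end{equation}

\subsection{The orthogonal group}
Let $V_0=\Q^2$ with $q(x)=x_1^2+x_2^2$. Put
$$V_1=\langle e_2,e_2'\rangle\perp V_0,\qquad V=\langle e_1,e_1'\rangle\perp V_1,$$
where $q(ae_i+be_i')=ab$. We write $(x,y)=q(x+y)-q(x)-q(y)$.

The stabiliser of $\langle e_1\rangle$ in $\Or(V)$ has Levi subgroup $\GL_1\times\Or(V_1)$ and abelian unipotent radical $N_1=\{n(y):y\in V_1\}$. For an automorphic form $f$ and $\xi\in V_1$, let $f_\xi$ be the Fourier coefficient for the character $n(y)\mapsto\psi((\xi,y))$.

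The unipotent radical $N_2$ of the stabiliser of $\langle e_1,e_2\rangle$ is a Heisenberg group. Its centre is $Z=\{n(te_2)\}$, and $N_2/Z\cong V_0^2$.

Let $W$ be the symplectic space of dimension $4$. We realise the Weil representation $\omega$ of $\Sp_4\times\Or(V)$ on $\mathcal S(W^2\oplus V_0^2)$. The element $n(te_2)$ acts by multiplication by $\psi(\pm t\langle w_1,w_2\rangle)$. The group $\Sp_4$ acts linearly on $W^2$, and through the Weil representation of $V_0$ on the second variable. In that variable $U$ acts by $\psi_{Q(x)}$, where $Q(x)=\frac12((x_i,x_j))$.

\subsection{The theta lift}
\begin{lemma}\label{lift}
There is an irreducible cuspidal representation $\Sigma$ of $\Or(V)(\A)$ with the following properties.
\begin{enumerate}
\item If $\xi^\perp\subset V_1$ contains a non-zero isotropic vector, then $f_\xi=0$ for all $f\in\Sigma$.
\item If $q(\xi)<0$, then $f_\xi=0$ for all $f\in\Sigma$.
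\item $\Sigma_p$ is spherical for odd $p$.
\item $\Sigma_2$ has a non-zero twisted Jacquet module along $N_1$ for some $\xi\in V_1(\Q_2)$ with $q(\xi)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an orthonormal basis $x^0=(x^0_1,x^0_2)$ of $V_0$, so that $Q(x^0)=1_2$. Fix also a basis $w^0$ of the Lagrangian on which $U$ acts trivially.

\emph{Local lifts.} At a prime $p$, we compute the coinvariants of $\omega_p$ for the character of $N_2$ given by $x^0$. Taking $Z$-coinvariants restricts functions to isotropic pairs $w$. At a linearly dependent pair, a subgroup of $N_2/Z$ isomorphic to $V_0$ acts trivially, while our character is non-trivial on it. So these pairs contribute nothing. The independent pairs form the orbit of $w^0$, with stabiliser $U$, and there the coinvariants are given by evaluation at $x^0$. The result is $\mathrm{ind}_U^{\Sp_4}\psi_{1_2}$.

The representation of $\mathrm{GSp}_4(\Q_p)$ attached to $F$ is a tempered unramified principal series. It has a Bessel model for $1_2$ and the trivial character. By Sugano's theorem, the spherical Bessel function is non-zero at the identity (\cite{Su}; see also \cite[\S3.2]{Ma}). Thus $\pi_p$ has a non-zero $(U,\psi_{1_2})$-functional. It follows that the big theta lift $\Theta(\pi_p)$ has a non-zero Jacquet module for the above character of $N_2$.

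Since $\pi_p$ is tempered and $\dim V=\dim W+2$, the representation $\Theta(\pi_p)$ is irreducible \cite[Appendix C]{GI}, \cite{GT}. On $N_1\cap N_2=\{n(y):y\perp e_2\}$ our character is $\psi((x,y))$ for some $x\in V_0$ with $q(x)=1$. Its extensions to $N_1$ correspond to the vectors $x+te_2$, which all have norm $1$. This will give (4).

At the real place, let $B$ be the $\psi_{1_2}$-Whittaker function of the lowest weight vector. On the Levi subgroup $\GL_2$ it equals $(\det A)^ke^{-2\pi\tr(A\,{}^tA)}$. Consider
$$\int_{U(\R)\backslash\Sp_4(\R)}\omega(g)\Phi(w^0,x^0)\overline{B(g)}\,dg .$$
The function $B$ decays rapidly when $A$ is large, and the first factor decays rapidly when $A^{-1}$ is large. The same holds for the derivatives of $B$. So the integral converges and defines an invariant pairing. It is non-zero for $\Phi$ concentrated near $(w^0,x^0)$. Hence $\pi_\infty$ has a non-zero lift.

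\emph{The global lift.} We use the following consequence of the Rallis inner product formula and the tower property \cite{GQT}, \cite{Ya}. A cuspidal representation of $\Sp_4(\A)$ has a non-zero theta lift to a six-dimensional space $V$ if all its local lifts are non-zero and its standard $L$-function, twisted by the discriminant character of $V$, is holomorphic and non-zero at $s=1$.

Here the $L$-value is $L(1,\Pi_F\otimes\chi)$, which is non-zero by \cite{JS}. So the global lift is non-zero.

We claim that its constant term along $Z$ vanishes. The constant term of the theta kernel is the sum over rational isotropic pairs $w$. Unfold each $\Sp_4(\Q)$-orbit, choosing a representative whose stabiliser $R$ contains $U$. The inner integral is then the integral over $[R]$ of a bounded function
$$J(r)=\overline{\varphi(rg)}\,\theta_0(r),$$
where $\theta_0$ is a theta series of $V_0$.

For rational $x\in V_0^2$ the determinant of $Q(x)$ is a square, possibly zero. So by \eqref{hyp} the constant term of $J$ along $U$ vanishes identically. The functions with this property form a closed $R(\A)$-invariant subspace of $L^2([R])$, which does not contain the constants. The orthogonal projection onto this subspace commutes with $R(\A)$, so it kills the constants. Thus $\int_{[R]}J=0$, as claimed.

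Since $Z\subset N_1\cap N_2$, the lift is cuspidal. Let $\Sigma$ be an irreducible summand. Its local components are the local lifts. This gives (4), and the unramified theta correspondence gives (3).

For (1), move the isotropic vector to $e_2$ by $\Or(V_1)(\Q)$. The character attached to $\xi$ is then trivial on $Z$.

For (2), use the model $\mathcal S(W\oplus V_1^2)$. For $\xi\ne0$ only the orbit of non-zero $w\in W$ contributes to $f_\xi$. On the terms that contribute, the group of transvections along $w$ acts by $t\mapsto\psi(tq(\xi))$. So $f_\xi$ is an integral of the Fourier--Jacobi coefficient of $\varphi$ of index $q(\xi)$. By \eqref{hyp}, this vanishes for $q(\xi)<0$.
\end{proof}

\subsection{Descent to $\SL_2$}
Put $\xi_m=e_2'+me_2$, so that $q(\xi_m)=m$. For odd $p$, let $K_p$ be the stabiliser of the standard lattice of $V(\Q_p)$, and let $L_p$ be the standard lattice of $V_1(\Q_p)$.

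\begin{lemma}\label{good}
There are a form $f\in\Sigma$ fixed by all $K_p$ with $p$ odd, a rational $m>0$ that is a square in $\Q_2$, and an element $h\in\Or(V)(\R\times\Q_2)$, such that $f_{\xi_m}(h)\ne0$.
\end{lemma}
\begin{proof}
The set $\Omega=\{\xi\in V_1(\Q_2):q(\xi)\in\Q_2^{\times2}\}$ is open. Take a vector that survives in the Jacquet module of Lemma \ref{lift}(4). Convolve it with a function on $N_1(\Q_2)$ whose Fourier transform is supported in $\Omega$ and equals $1$ at the vector $\xi$ of that lemma. This gives a non-zero $f\in\Sigma$, spherical at the odd primes, with $f_\xi(h)=0$ whenever $h_2=1$ and $\xi\notin\Omega$.

By weak approximation, $f(h)\ne0$ for some $h$ with $h_2=1$. So $f_\xi(h)\ne0$ for some rational $\xi\in\Omega$, and $q(\xi)>0$ by Lemma \ref{lift}(2).

By the Iwasawa decomposition we may take $h_p=(t_p,l_p)\in\GL_1\times\Or(V_1)$ for odd $p$. The coefficient vanishes unless $\eta_p=t_pl_p^{-1}\xi$ lies in $L_p$. For almost all $p$ the vector $\eta_p$ is primitive. At each remaining odd prime in turn, choose $h_p$ to minimise the valuation of $q(\eta_p)$, subject to $f_\xi(h)\neq0$.

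Then $\eta_p$ is primitive. Otherwise, evaluate the eigenvalue equation for the Hecke operator $K_p(p,1)K_p$ at the point $h\,(p^{-1},1)$. The cosets with $\GL_1$-component $p$ contribute $p^4f_\xi(h)$. All other terms involve a smaller valuation of $q(\eta_p)$, and so vanish. This is a contradiction.

Multiplying $h$ by an element of $\GL_1(\Q)$, we may assume that $t_p=1$ for all odd $p$. This changes $q(\xi)$ by a rational square. By Witt's theorem we may also assume that $\xi=\xi_m$.

Primitive vectors of $L_p$ of equal norm are equivalent under $\Or(L_p)$. So we may take $h_p\in\Or(\xi_m^\perp)(\Q_p)$. The ternary space $\xi_m^\perp=V_0\perp\langle-m\rangle$ is indefinite. Its rational spinor norms therefore exhaust $\Q^\times$, and its spin group satisfies strong approximation. Moreover $K_p\cap\Or(\xi_m^\perp)$ contains $\Or(V_0)(\Z_p)$, which contains a reflection and has rotations of every unit spinor norm. Hence an element of $\Or(\xi_m^\perp)(\Q)$ moves all the $h_p$, $p$ odd, into $K_p$.
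\end{proof}

\begin{proof}[Proof of Proposition \ref{exists}]
The group $\SL_2=\SL(\langle e_1,e_2\rangle)$ normalises $N_2$, and its upper unipotent subgroup is $\{n(te_2')\}$. Let $\omega'$ be the Schr\"odinger--Weil representation of $N_2\rtimes\SL_2$ on $\mathcal S(V_0(\A))$ with central character $\psi$. As $\dim V_0$ is even, no covering group is needed. Let $\vartheta_\Phi$ be its theta functions. With $f,m,h$ as in Lemma \ref{good}, put
$$H(s)=\int_{[N_2]}f(nsh)\overline{\vartheta_\Phi(ns)}\,dn,\qquad s\in\SL_2(\A).$$
Unfolding $\vartheta_\Phi$, we find that the Fourier coefficient of $H$ for $n(te_2')\mapsto\psi(ct)$ is
$$H_c(s)=\int_{(N_1\cap N_2)(\A)\backslash N_2(\A)}f_{\xi_c}(nsh)\,\overline{\omega'(ns)\Phi(0)}\,dn .$$
The domain of integration is $V_0(\A)$.

Take $\Phi_p$ to be the characteristic function of $\Z_p^2$ for odd $p$. At $2$ and $\infty$, take non-negative functions concentrated near $0$. Then $H_m(1)\ne0$, and $H$ is invariant under $\SL_2(\Z_p)$ for odd $p$.

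Both $\xi_0^\perp$ and $\xi_1^\perp=V_0\perp\langle-1\rangle$ contain isotropic vectors. So $H_0=H_1=0$ by Lemma \ref{lift}(1). Since $H$ has uniform moderate growth, it is a rapidly decreasing cuspidal function. The closed span of its translates therefore contains an irreducible cuspidal representation $\tau$ which is spherical at the odd primes, has a non-zero $m$-th Fourier coefficient, and has vanishing first Fourier coefficient.

Now $\tau$ occurs in the restriction of a cuspidal representation $\tilde\tau$ of $\GL_2(\A)$ \cite{LL}. The components $\tau_2$ and $\tau_\infty$ are $\psi$-generic, because $m$ is a square at these places. For odd $p$, the component $\tau_p$ is $\psi$-generic because the spherical Whittaker function is non-zero at the identity.

On the other hand, restricting the forms in $\tilde\tau$ to $\SL_2(\A)$ gives some irreducible summand $\tau'$ with non-zero first Fourier coefficient. By uniqueness of Whittaker models, each $\tilde\tau_v|_{\SL_2}$ has just one $\psi$-generic constituent. So $\tau\cong\tau'$. Multiplicity one for $\SL_2$ \cite{Ra} gives $\tau=\tau'$, a contradiction.
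\end{proof}

\section{A relation along sublattices}\label{relation}
For a primitive $v\in\Z^2$ and an integer $u\ge1$, put
$$L(v,u):=\Z v+u\Z^2 .$$
This lattice has index $u$, and it depends only on $v$ modulo $u$. Every sublattice of square-free index has this form.

Complete $v$ to a positively oriented basis $(w,v)$ of $\Z^2$, with Gram matrix $(n,b,m)$. Then $m=|v|^2$, and $L(v,u)$ has Gram matrix $(u^2n,ub,m)$. This matrix has determinant $u^2$, and it is primitive if $\gcd(u,m)=1$.

Assume that $m$ is square-free. The $m$-th Fourier--Jacobi coefficient of $F$ is a Jacobi cusp form of weight $k$ and index $m$. Decompose it into simultaneous eigenforms of the Hecke operators prime to $m$. By Skoruppa and Zagier \cite{SZ}, the systems of eigenvalues are those of newforms $g$ of weight $2k-2$, trivial character and level dividing $m$.

Write $c_g(D,b)$ for the Fourier coefficients of the component attached to $g$, where $D$ is the discriminant. They are real if those of $F$ are. The formula for the Hecke operators \cite[Theorem 4.5]{EZ} gives
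\begin{equation}\label{Jac}
c_g(-4u^2,ub)=u^{k-3/2}\Lambda_g(u)\,c_g(-4,b),\qquad\gcd(u,m)=1.
\end{equation}
Summing over $g$, we obtain
\begin{equation}\label{rel}
\tilde a(F,L(v,u))=\sum_gc_g(-4,b)\,\Lambda_g(u),\qquad\gcd(u,m)=1.
\end{equation}

For a finite set of primes $S$, let $\mathcal L_S$ be the set of sublattices of $\Z^2$ whose index is a product of distinct inert primes outside $S$. The index $1$ is allowed.

\begin{lemma}\label{avoid}
If $F$ is admissible, then for every finite $S$ there is $L\in\mathcal L_S$ with $\tilde a(F,L)\ne0$.
\end{lemma}
\begin{proof}
If $a(F,1_2)\ne0$, take $L=\Z^2$. Otherwise $F$ is not a lift. By Proposition \ref{exists} we can choose $T$ of least square determinant with $a(F,T)\neq0$. Relation \eqref{Tp} shows that $T$ is primitive. Its discriminant is $-4f^2$ for an integer $f\geq 1$.

By Lemma \ref{sqfree} we may assume that $T=(n,b',m)$, with $m$ square-free and prime to $2f$. Since $b'$ is even, there is an even $b$ with $bf\equiv b'\pmod{2m}$. Then $b^2\equiv-4\pmod{4m}$. By \eqref{Jac}, $c_{g_0}(-4,b)\ne0$ for some $g_0$.

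There is only one proper class of positive forms of discriminant $-4$. So $((b^2+4)/4m,b,m)$ is the Gram matrix of a positively oriented basis $(w,v)$ of $\Z^2$, and \eqref{rel} applies to $v$.

For each $g\ne g_0$ in \eqref{rel}, Lemma \ref{indep} provides an inert prime $p_g\notin S$, not dividing $m$, with $\Lambda_g(p_g)\neq\Lambda_{g_0}(p_g)$. We take these primes distinct. By \eqref{rel} and multiplicativity,
$$\sum_{g'}c_{g'}(-4,b)\prod_{g\ne g_0}\big(\Lambda_{g'}(p_g)-\Lambda_g(p_g)\big)$$
is a linear combination of the numbers $\tilde a(F,L(v,u))$ with $u\mid\prod p_g$. Only the term $g'=g_0$ survives, and it is non-zero.
\end{proof}

\begin{lemma}\label{inert}
Let $F$ be an eigenform, and let $p$ be an inert prime not dividing the index of $L\subset\Z^2$. Then
$$\sum_{[L:L']=p}\tilde a(F,L')=\nu_F(p)\,\tilde a(F,L),\qquad \nu_F(p):=p^{1/2}t_F(p)+p^{-1/2}.$$
\end{lemma}
\begin{proof}
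Let $T$ be a Gram matrix of $L$. By \eqref{And}, $a(F,pT)=\lambda(p)a(F,T)$ and
$$a(F,p^2T)=\big(\lambda(p)^2-p^{2k-3}(t_F(p)+1)-p^{2k-4}\big)a(F,T).$$
Applying \eqref{Tp} to $pT$ gives
$$\sum_{T'}a(F,T')=\big(p^{k-1}t_F(p)+p^{k-2}\big)a(F,T).$$
Now use $\det T'=p^2\det T$.
\end{proof}

\section{Joint density}\label{density}
\begin{thm}\label{main}
Let $F_1,\dots,F_r$ be admissible eigenforms with real Fourier coefficients and pairwise distinct standard $L$-functions. Put $\mathbf a(L)=(\tilde a(F_i,L))_i$. Then there is a primitive $v\in\Z^2$ such that the vectors $\mathbf a(L(v,u))$, with $\gcd(u,|v|^2)=1$, are dense in $\R^r$.
\end{thm}
\begin{proof}
We first show that, for every finite $S$, the vectors $\mathbf a(L)$ with $L\in\mathcal L_S$ span $\R^r$. Fix $i$. By Lemma \ref{avoid} there is $L\in\mathcal L_S$ with $\tilde a(F_i,L)\ne0$. By Lemma \ref{distinct} we can choose distinct inert primes $p_j$, for $j\neq i$, with $\nu_{F_j}(p_j)\ne\nu_{F_i}(p_j)$. We take them outside $S$ and prime to the index of $L$.

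By Lemma \ref{inert}, the vector with $l$-th coordinate
$$\tilde a(F_l,L)\prod_{j\ne i}\big(\nu_{F_l}(p_j)-\nu_{F_j}(p_j)\big)$$
is a linear combination of vectors $\mathbf a(L')$ with $L'\in\mathcal L_S$. It is a non-zero multiple of the $i$-th standard basis vector. This proves the claim.

Now choose lattices $L_1,\dots,L_r$ successively. At step $j$, let $S$ consist of the primes dividing the earlier indices. Take $L_j\in\mathcal L_S$ with $\mathbf a(L_j)$ outside the span of the earlier vectors. Then the $\mathbf a(L_j)$ form a basis of $\R^r$, and the indices $u_j$ are pairwise coprime.

Write $L_j=L(v_j,u_j)$. Since the prime factors of $u_j$ are inert, $|v_j|^2$ is prime to $u_j$. By the Chinese remainder theorem and Lemma \ref{sqfree}, there is a single $v$ such that $v\equiv v_j\pmod{u_j}$ for all $j$ and $m=|v|^2$ is square-free. Thus $L_j=L(v,u_j)$ and $\gcd(u_j,m)=1$ for all $j$.

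Let $\mathcal G$ be the set of newforms of trivial character, level dividing $m$ and weight $2k_i-2$ for some $i$. By \eqref{rel} there are vectors $\mathbf c_g\in\R^r$ with
$$\mathbf a(L(v,u))=\sum_{g\in\mathcal G}\Lambda_g(u)\,\mathbf c_g,\qquad\gcd(u,m)=1.$$
Taking $u=u_1,\dots,u_r$, we see that the $\mathbf c_g$ span $\R^r$. So our set of vectors is the image of the dense set of Lemma \ref{dense} under a surjective linear map.
\end{proof}

By multiplicity one in level $1$ \cite[\S8.5]{CL}, eigenforms with the same standard $L$-function are proportional. Each eigenform can be scaled to have real coefficients. Linearly independent real forms in the spaces $S^*_{k}$ are therefore obtained from eigenforms as in Theorem \ref{main} by a real matrix of full row rank that respects the weights. The theorem of the introduction follows.

\begin{cor}\label{cor}
Let $F_i\in S^*_{k_i}$, $1\le i\le r$, be linearly independent.
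\begin{enumerate}
\item If the $F_i$ have real coefficients, then for any signs $\varepsilon_i$ there are infinitely many classes of primitive $T$ with $\varepsilon_ia(F_i,T)>0$ for all $i$.
\item The $r+1$ functions $\det T,a(F_1,T),\dots,a(F_r,T)$ are algebraically independent over $\C$.
\item If $F,G\in S_k^*$ satisfy $|a(F,T)|=|a(G,T)|$ for all primitive $T$ of square determinant, then $G=cF$ or $G=cF^\rho$ with $|c|=1$. Here $F^\rho$ is the form with complex conjugate coefficients.
\end{enumerate}
\end{cor}
\begin{proof}
Matrices of bounded determinant give only finitely many vectors. So every point of $\R^r$ is a limit of vectors of normalised coefficients along a sequence with $\det T\to\infty$. This proves (1).

For (2), a linear change of variables reduces us to real eigenforms. On matrices of determinant $u^2$, a non-trivial relation takes the form
$$\sum_ju^{j/2}P_j\big(\tilde a(F_1,T),\dots,\tilde a(F_r,T)\big)=0,$$
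with finitely many polynomials $P_j$, not all zero. Divide by the largest power of $u$ that occurs, and pass to the limit along the sequences above. The corresponding $P_j$ then vanishes on $\R^r$, which is impossible.

For (3), expand $F$ and $G$ in a real basis of $S_k^*$, and let $\ell_F,\ell_G$ be the corresponding complex linear forms. Density gives $\ell_F\overline{\ell_F}=\ell_G\overline{\ell_G}$ as polynomials. By unique factorisation, $\ell_G$ is a multiple of $\ell_F$ or of $\overline{\ell_F}$ by a constant of modulus $1$.
\end{proof}

\begin{thebibliography}{GQT}
\bibitem[An]{An} A. N. Andrianov, \emph{Euler products corresponding to Siegel modular forms of genus 2}, Russian Math. Surveys 29 (1974).
\bibitem[CL]{CL} G. Chenevier, J. Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.
\bibitem[CGK]{CGK} Y. Choie, S. Gun, W. Kohnen, \emph{An explicit bound for the first sign change of the Fourier coefficients of a Siegel cusp form}, arXiv:1403.4712.
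\bibitem[DS]{DS} S. Das, A. Sarkar, \emph{Statistics of fundamental Fourier coefficients of cusp forms}, arXiv:2611.30687.
\bibitem[EZ]{EZ} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.
\bibitem[GI]{GI} W. T. Gan, A. Ichino, \emph{Formal degrees and local theta correspondence}, Invent. Math. 195 (2014).
\bibitem[GQT]{GQT} W. T. Gan, Y. Qiu, S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).
\bibitem[GT]{GT} W. T. Gan, S. Takeda, \emph{A proof of the Howe duality conjecture}, J. Amer. Math. Soc. 29 (2016).
\bibitem[GKR]{GKR} S. Gun, W. Kohnen, P. Rath, \emph{Simultaneous sign change of Fourier-coefficients of two cusp forms}, Arch. Math. 105 (2015).
\bibitem[JLS]{JLS} J. J\"a\"asaari, S. Lester, A. Saha, \emph{On fundamental Fourier coefficients of Siegel cusp forms of degree 2}, arXiv:2012.09563.
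\bibitem[JS]{JS} H. Jacquet, J. Shalika, \emph{A non-vanishing theorem for zeta functions of $\GL_n$}, Invent. Math. 38 (1976).
\bibitem[JZ]{JZ} D. Jiang, L. Zhang, \emph{On the non-vanishing of the central value of certain $L$-functions: unitary groups}, J. Eur. Math. Soc. 22 (2020).
\bibitem[KS]{KS} W. Kohnen, J. Sengupta, \emph{Signs of Fourier coefficients of two cusp forms of different weights}, Proc. Amer. Math. Soc. 137 (2009).
\bibitem[LL]{LL} J.-P. Labesse, R. P. Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. 31 (1979).
\bibitem[Ma]{Ma} J. Marzec, \emph{Maass relations for Saito--Kurokawa lifts of higher levels}, arXiv preprint, 2018.
\bibitem[PSS]{PSS} A. Pitale, A. Saha, R. Schmidt, \emph{Transfer of Siegel cusp forms of degree 2}, Mem. Amer. Math. Soc. 232 (2014).
\bibitem[Ra]{Ra} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. 152 (2000).
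\bibitem[Ri]{Ri} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977.
\bibitem[Sa]{Sa} A. Saha, \emph{Siegel cusp forms of degree 2 are determined by their fundamental Fourier coefficients}, Math. Ann. 355 (2013).
\bibitem[Se]{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).
\bibitem[SZ]{SZ} N.-P. Skoruppa, D. Zagier, \emph{Jacobi forms and a certain space of modular forms}, Invent. Math. 94 (1988).
\bibitem[Su]{Su} T. Sugano, \emph{On holomorphic cusp forms on quaternion unitary groups of degree 2}, J. Fac. Sci. Univ. Tokyo 31 (1985).
\bibitem[We]{We} R. Weissauer, \emph{Endoscopy for $\mathrm{GSp}(4)$ and the cohomology of Siegel modular threefolds}, Lecture Notes in Math. 1968, Springer, 2009.
\bibitem[Ya]{Ya} S. Yamana, \emph{$L$-functions and theta correspondences}, Invent. Math. 196 (2014).
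\end{thebibliography}
\end{document}
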